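\documentclass[twocolumn,pre,amsmath,amssymb]{revtex4}

\begin{document}

\title{Critical tunneling distance of segregated composites across the void percolation threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study tunneling between small conducting fillers, of mean spacing $\ell$, confined to the void left by large overlapping insulating spheres of exclusion radius $a$. For $a\gg\ell$ we determine rigorously, up to constant factors, the critical distance that controls the network conductance, from the homogeneous limit to beyond the point where the void ceases to percolate. At that point the critical distance is of order $a^{2/5}\ell^{3/5}$. It keeps this value in a window of relative width $(\ell/a)^{6/5}$ in the density of the insulating spheres. Past the window it grows as $a\sqrt{8\epsilon/3}$, where $\epsilon$ is the small relative excess density, and here the amplitude is exact. The results hold for ideal, hard-sphere, and lattice fillers. They show that the effective medium theory of segregated composites gives the right order of the critical distance only while the void is sufficiently open, and they provide the law that replaces it elsewhere.
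\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

The conductivity of a conductor-insulator composite can be raised considerably by mixing the conducting fillers with much larger insulating grains, which confine them to the interstices \cite{Malliaris1971}. When the fillers are nanometric, charge moves between them by tunneling, and the material is described by a resistor network linking every pair of particles \cite{Ambrosetti2010}. For a short tunneling length $\xi$, the conductance of this network is governed by the factor $\exp(-2\delta_c/\xi)$, where the critical distance $\delta_c$ is the smallest gap that must be bridged to span the sample \cite{AHL}. Since $\delta_c$ appears in the exponent, its dependence on the microstructure is the central question.

For grains modeled as overlapping spheres, Nigro \textit{et al.} \cite{Nigro2011} proposed the relation
\begin{equation}
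\label{old}
\delta_c(\phi_1,v^*)\simeq v^{*-1/3}\delta_c(\phi_1/v^*,1),
\end{equation}
where $\phi_1$ is the filler volume fraction and $v^*$ is the fraction of space available to the filler centers. Nigro, Grimaldi, and Ryser \cite{Nigro2012} combined Eq.~\eqref{old} with an effective medium approximation (EMA), obtaining a closed formula for the conductance, and extended the EMA to lattice fillers. Their results agree with simulations at size ratio $8$ and $v^*\gtrsim0.27$. In this theory the critical distance is never much larger than the filler spacing, however large the grains are.

The argument behind Eq.~\eqref{old} assumes that bottlenecks are irrelevant. The available space, however, stops percolating at $v^*\simeq0.030$ \cite{Rintoul2000}. Near this point it is a network of pores joined by narrow throats, each bounded by three spheres \cite{Kerstein1983,HFS}. Johner \textit{et al.} \cite{Johner2009} found numerically that the filler percolation threshold rises again at strong segregation, and attributed the upturn to poorly populated throats. On the mathematical side, limit theorems are known for the percolation of points placed in a fixed random environment \cite{Hirsch2019}. To our knowledge, no law for $\delta_c$ near the void threshold has been given, even heuristically.

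In this article we derive such a law, valid at large size ratio from the homogeneous limit to beyond the void threshold. Let $a$ be the exclusion radius of the grains, $\ell$ the filler spacing in the void, and $\epsilon$ the relative excess of the grain density over its value at the void threshold. The critical center-to-center distance is of order $\ell$ only for $-\epsilon\gtrsim(\ell/a)\ln^{1/2}(a/\ell)$. It then rises as $\epsilon^{-2}$, with a logarithmic correction, reaches $a^{2/5}\ell^{3/5}$ at $\epsilon=0$, and continues as $a\sqrt{8\epsilon/3}$. We prove matching upper and lower bounds in each regime. No critical exponent of three-dimensional percolation is assumed, and none enters the answer.

Section~\ref{continuum} treats fillers in the continuum. Subsection~\ref{defects} contains a comparison inequality for void percolation, which is used in Subsecs.~\ref{lower} and \ref{upper} to bound the critical distance of ideal fillers. Hard cores are added in Subsec.~\ref{hard}. The resulting formula, Eqs.~\eqref{main}--\eqref{amplitude}, is stated and compared with the EMA in Subsec.~\ref{formula}. Lattice fillers are considered in Sec.~\ref{lattice}, and we conclude in Sec.~\ref{conclusion}.

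\section{Segregation in the continuum}
\label{continuum}

We use the geometry of Refs.~\cite{Nigro2011,Nigro2012}. The centers of the insulating spheres, of diameter $D_2$, form a Poisson process $\mathcal I$ of density $\rho_2$. The center of a filler of diameter $D_1$ must lie in the \emph{void}, the set of points farther than $a=(D_1+D_2)/2$ from $\mathcal I$. The void has volume fraction $v^*=e^{-\eta}$, where $\eta=4\pi\rho_2a^3/3$. It percolates below a threshold $0<\eta_c<\infty$ and does not above it \cite{MeesterRoy}. We set $\epsilon=\eta/\eta_c-1$ and consider $-1\le\epsilon\le1$.

\emph{Ideal} fillers are the points in the void of an independent Poisson process $\mathcal Y$ of density $\ell^{-3}$. \emph{Hard} fillers are equilibrium hard spheres in the void at activity $z=\ell^{-3}$. Two fillers at distance $r_{ij}$ are joined by the conductance $g_{ij}=\exp[-2(r_{ij}-D_1)/\xi]$. Let $\mathcal G_r$ be the graph of the pairs with $r_{ij}\le r$, and let $r_c$ be the infimum of the $r$ for which $\mathcal G_r$ has an infinite cluster. Then $\delta_c=r_c-D_1$. For ideal fillers $r_c$ is nonrandom by ergodicity.

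We set $a=1$ in the derivations and always assume that $\ell$ is sufficiently small. The letters $c,C$ denote positive constants that may change from line to line, and $f\asymp g$ means $cg\le f\le Cg$. Let $d(\mathbf x)$ be the distance from $\mathbf x$ to $\mathcal I$, and let $V_t=\{\mathbf x:d(\mathbf x)>t\}$, so that the void is $V_1$. By rescaling, $V_t$ percolates if $\eta t^3<\eta_c$ and does not if $\eta t^3>\eta_c$.

Consider a triangle with vertices $\mathbf x_i\in\mathcal I$, circumcenter $\mathbf o$, circumradius $h$, and unit normal $\mathbf e$. The point $\mathbf o+s\mathbf e$ of its axis is at distance $1+\kappa(s)$ from the three vertices, where
\begin{equation}
\label{kappa}
\kappa(s)=\sqrt{h^2+s^2}-1.
\end{equation}
A point $\mathbf x=\sum_i\alpha_i\mathbf x_i$ of the triangle itself satisfies $\sum_i\alpha_i|\mathbf x_i-\mathbf x|^2=h^2-|\mathbf x-\mathbf o|^2$, so that
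\begin{equation}
\label{cover}
d(\mathbf x)^2\le h^2-|\mathbf x-\mathbf o|^2.
\end{equation}
By translation, dilation, and rotation invariance, the mean number of triangles with given circumcenter, circumradius, and shape is
\begin{equation}
\label{count}
\rho_2^3\,d\mathbf o\,h^5dh\,d\mu.
\end{equation}
Here $\mu$ is a finite rotation-invariant measure on the triples of directions $(\mathbf x_i-\mathbf o)/h$, and it gives zero weight to right triangles.

The relevant scales can be read from Eq.~\eqref{kappa}. Over a length $r$, a throat that is just closing ($h=1$) has width of order $r^2$ and volume of order $r^5$. It holds about one filler when $r^5=\ell^3$. Restoring $a$, we therefore define
\begin{equation}
\label{scales}
r_0=a^{2/5}\ell^{3/5},\qquad\epsilon_0=(r_0/a)^2=(\ell/a)^{6/5}.
\end{equation}

\subsection{Local defects and the void threshold}
\label{defects}

We first show that local obstacles of density $q$ can be compensated by lowering $\eta$ by an amount of order $q$, even when they are correlated with the insulating spheres. The method is the differential inequality of Aizenman and Grimmett \cite{AG}, in a form that requires no rerouting of paths.

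By a \emph{simplex} we mean any closed triangle or tetrahedron with vertices in $\mathcal I$ and circumradius at most $2$. It is assigned to the unit cell of the integer grid that contains its circumcenter. A \emph{rule} for a simplex prescribes how a polygonal path may meet it, and is obeyed by every path that misses it. Suppose that each simplex receives no rule, a permanent rule, or a provisional rule. The choice may depend only on its vertices and on the points of $\mathcal Y$ within distance $2$ of its circumcenter. Simplices with a provisional rule are called \emph{defects}.

Fix $t\in[1/2,2]$, balls $B_n\subset B_L$ centered at the origin, and a finite family of cells outside which all rules are ignored. Let $E_0$ be the event that some polygonal path in $V_t\cap B_L$ joins $B_n$ to $\partial B_L$ and obeys the permanent rules. Let $E_1$ be the event that some such path also obeys the provisional rules.

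\emph{There is an absolute constant $K$ with the following property. If the mean number of defects in each cell is at most $q$ throughout the interval $[\eta_c/2,2\eta_c]$, then}
\begin{equation}
\label{compare}
P_\eta(E_0)\le P_{\eta-Kq}(E_1)
\end{equation}
\emph{whenever $\eta$ and $\eta-Kq$ lie in that interval.}

To prove this, we switch on the provisional rules of each cell independently with probability $\alpha$. Let $F$ be the indicator that an admissible path exists, and let $\Phi(\alpha,\eta)=\langle F\rangle$. Adding a center shrinks $V_t$ and can only add rules, so $F$ is nonincreasing in $\mathcal I$.

For a cell $Q$, let $Q'$ and $Q''$ be the concentric cubes of sides $5$ and $15$. Let $F^+$ be the value of $F$ after all centers in $Q''$ are deleted, and let $F^-$ indicate the existence of an admissible path avoiding $Q''$. Then $F^-\le F\le F^+$. Any simplex with a vertex in $Q'$, or with circumcenter within distance $2$ of $Q'$, lies inside $Q''$. Hence neither $F^+$ nor $F^-$ depends on the switch of $Q$, or on $\mathcal I$ and $\mathcal Y$ in $Q'$. The switch matters only if $Q$ has a defect, an event determined by $\mathcal I$ and $\mathcal Y$ in $Q'$. By independence,
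\begin{equation}
\label{dalpha}
-\partial_\alpha\Phi\le q\sum_Q\langle F^+-F^-\rangle.
\end{equation}

Let $H$ be the event that every subcube of $Q''$ of side $1/4$ contains a center. On $H$ the set $V_t$ misses $Q''$, so $F=F^-$. Both $1_H$ and $F^+-F^-$ are nondecreasing functions of the centers in $Q''$. The Harris inequality \cite{LastPenrose}, applied with all other variables fixed, gives
\begin{equation}
\label{harris}
\langle F^+-F\rangle\ge P(H)\langle F^+-F^-\rangle,
\end{equation}
with $P(H)\ge c$.

Next, let $\nu$ be the number of centers in $Q''$, and let $f_k$ be the mean of $F$ given $\nu=k$. The sequence $f_k$ is nonincreasing and $f_0=\langle F^+\rangle$. Since $\nu$ is a Poisson variable, $P(\nu>k)\le e^{\langle\nu\rangle}P(\nu=k)$. Therefore
\begin{align}
\langle F^+-F\rangle&=\sum_k(f_k-f_{k+1})P(\nu>k)\nonumber\\
&\le C\sum_k(f_k-f_{k+1})P(\nu=k)\nonumber\\
&\le C\int_{Q''}\!d\mathbf x\,\langle F(\mathcal I)-F(\mathcal I\cup\{\mathbf x\})\rangle.
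\label{influence}
\end{align}
The same integral taken over all space equals $-\partial\Phi/\partial\rho_2$ \cite{LastPenrose}, and each point lies in a bounded number of cubes $Q''$. Equations~\eqref{dalpha}--\eqref{influence} thus give $-\partial_\alpha\Phi\le-Kq\,\partial_\eta\Phi$. It follows that $\Phi(\alpha,\eta-Kq\alpha)$ is nondecreasing in $\alpha$, which proves Eq.~\eqref{compare}.

\subsection{Lower bound on the critical distance}
\label{lower}

If two fillers $\mathbf y,\mathbf y'$ are at distance at most $r<2$, then for every center $\mathbf x_i$ and $0\le\alpha\le1$,
\begin{equation}
|(1-\alpha)\mathbf y+\alpha\mathbf y'-\mathbf x_i|^2>1-\alpha(1-\alpha)r^2.
\end{equation}
Every path of $\mathcal G_r$, drawn with straight bonds, therefore lies in $V_{t_0}$ with $t_0=(1-r^2/4)^{1/2}$. Percolation of $\mathcal G_r$ requires $\eta t_0^3\le\eta_c$. For any arrangement of the fillers and $\epsilon>0$, this gives
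\begin{equation}
\label{sqrtlow}
r_c\ge2\left[1-(1+\epsilon)^{-2/3}\right]^{1/2}.
\end{equation}

To obtain a bound for $\epsilon\le0$ as well, we show that the fillers fail to use most throats narrower than some $w$. Let $r^2\le w\le w_1$, where $w_1$ is a small constant. Consider the triangles with $t_0<h\le1+w$. By Eq.~\eqref{cover}, a path in $V_{t_0}$ can meet such a triangle only within distance $2\sqrt w$ of $\mathbf o$.

Call the triangle \emph{regular} if $\mathbf o$ is at distance at least $\gamma h$ from its sides. The constant $\gamma$ is fixed below, and $w_1$ is chosen afterwards. A regular obtuse triangle is never met. A regular acute triangle contains the disk of radius $\gamma h$ around $\mathbf o$. If $\mathbf y=\mathbf o+s\mathbf e+\mathbf y_\perp$ is a filler, one of the vertices thus has $\mathbf y_\perp\cdot(\mathbf x_i-\mathbf o)\ge\gamma h|\mathbf y_\perp|$, whence
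\begin{equation}
1<|\mathbf y-\mathbf x_i|^2\le h^2+|\mathbf y-\mathbf o|^2-2\gamma h|\mathbf y_\perp|.
\end{equation}
All fillers in the ball $\mathcal B$ of radius $5\sqrt w$ around $\mathbf o$ consequently satisfy $|\mathbf y_\perp|<Aw$, with $A=28/\gamma$. We take $w_1$ so small that $Aw<\min(\sqrt w,\gamma h)$.

Divide the cylinder $|\mathbf y_\perp|\le Aw$ into the slices $(j-1)r\le s\le jr$, for $j=1,\ldots,N$ with $N=\lfloor\sqrt w/r\rfloor$. We say that a regular acute triangle is \emph{sealed} if one of these slices contains no point of $\mathcal Y$.

A path of $\mathcal G_r$ with both ends outside $\mathcal B$ crosses a sealed triangle an even number of times. Indeed, every crossing bond has both ends in $\mathcal B$, so it is enough to consider a maximal run of consecutive fillers in $\mathcal B$. The first and last fillers of the run are farther than $4\sqrt w$ from $\mathbf o$, and so have $|s|>3\sqrt w$. The run cannot jump over the empty slice, so these two values of $s$ have the same sign. The run therefore crosses the plane $s=0$ an even number of times, each time within $Aw$ of $\mathbf o$ and hence inside the triangle.

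We now apply Eq.~\eqref{compare} with $t=t_0$, using the cells contained in the shell $n+1<|\mathbf x|<L-1$. Each triangle with $h\le1+w$ receives the rule that the path may meet it only in an even number of transversal interior crossings. The rule is provisional if $h>t_0$ and the triangle is either irregular, or regular, acute, and unsealed. Otherwise it is permanent. We have just seen that the paths of $\mathcal G_r$ almost surely obey the permanent rules.

The interval $t_0<h\le1+w$ has length at most $2w$. If the probability of being unsealed is at most $\beta$, Eq.~\eqref{count} gives
\begin{equation}
q\le Cw\left[\mu(\text{irregular})+\beta\right].
\end{equation}
The first term in brackets vanishes as $\gamma\to0$. We fix $\gamma$ and $\beta$ so that $Kq\le\eta_cw$.

Suppose that $\epsilon\ge-w$ and that $\mathcal G_r$ percolates. For large $n$ we have $P_\eta(E_0)\ge1/2$ for all $L$, and so $P_{\eta-Kq}(E_1)\ge1/2$. On the other hand,
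\begin{equation}
(\eta-Kq)(1+w)^3\ge\eta_c(1-2w)(1+w)^3>\eta_c,
\end{equation}
so $V_{1+w}$ does not percolate at $\eta-Kq$.

This leads to a contradiction through the Voronoi construction \cite{Kerstein1983}. Let $T$ be the union of the Delaunay tetrahedra that can be reached from those meeting $B_{n+6}$ by crossing faces with $h>1+w$. The Voronoi edges dual to these faces lie in $V_{1+w}$, so $T$ is almost surely bounded. Its boundary consists of triangles with $h\le1+w$, all assigned to cells of the shell once $L$ is large. A path leaving $T$ crosses one of them an odd number of times. Hence $P_{\eta-Kq}(E_1)\to0$ as $L\to\infty$, and $\mathcal G_r$ cannot percolate.

It remains to choose $r$ so that the probability of being unsealed is at most $\beta$. Put $X=\max(1,-\epsilon/\epsilon_0)$, $w=X\epsilon_0$, and $r=Rr_0$. Each slice contains on average
\begin{equation}
\label{m}
m=\pi A^2w^2r/\ell^3=\pi A^2X^2R
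\end{equation}
points, and $N=\lfloor\sqrt X/R\rfloor$. The probability of being unsealed is
\begin{equation}
\label{unsealed}
(1-e^{-m})^N\le\min\{m,\exp(-Ne^{-m})\}.
\end{equation}
Take $R=c\ln(eX)/X^2$ with $c\le\min(1/2,1/\pi A^2)$. Then $r^2\le w$ and $Ne^{-m}\ge X^{3/2}/[e\ln(eX)]$. The second bound in Eq.~\eqref{unsealed} is thus below $\beta$ when $X$ exceeds a constant $X_0$. For $X\le X_0$ the first bound is below $\beta$ after $c$ is reduced.

Finally, $r_c\ge c\ell$, because the fillers are a subset of a homogeneous Poisson process. Altogether,
\begin{equation}
\label{low}
r_c\ge c\left[\ell+r_0\frac{\ln(eX)}{X^2}\right].
\end{equation}
This also holds for $\epsilon<-w_1$, where the second term is smaller than the first.

\subsection{Upper bound on the critical distance}
\label{upper}

Rare gaps in $\mathcal Y$ can be absorbed into the insulating phase as follows. Suppose that space is tiled with cubes of side $W$, where $\ell\le W\le1/2$. Let each cube be bad with the same probability $\pi_0\le\ell^6$, independently of the others and of $\mathcal I$. The bad cubes can be coupled with a Poisson process of density $-W^{-3}\ln(1-\pi_0)$ that has points in the bad cubes and in no others. Adding these \emph{virtual centers} to $\mathcal I$ raises $\eta$ by less than $\ell^2$, shrinks the void, and removes the bad cubes from it. We also define
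\begin{equation}
b=5\ell\ln^{1/3}(1/\ell).
\end{equation}

We begin with wide throats. Let $w=-\epsilon/6\ge Mb$, with $M$ a large constant, and let
\begin{equation}
\label{wide}
r=C_1\left[\ell+\ell^3\ln(1/\ell)/w^2\right].
\end{equation}
We use a result of Deuschel and Pisztora \cite{DP}. There are constants $p_0<1$, $c$, and $k_0$ such that, in site percolation on $\mathbb Z^3$ with parameter at least $p_0$, a box of side $2k\ge2k_0$ contains a cluster with more than $3/4$ of its sites with probability at least $1-e^{-ck^2}$.

Take as sites the cubes of side $r/3$, so that fillers in equal or face-adjacent sites are within distance $r$. Put $k=\lfloor w/r\rfloor$ and $W=kr/3$. The blocks of side $2W$ centered on $W\mathbb Z^3$ fall into eight classes of disjoint blocks. Split $\mathcal Y$ into $8j$ independent Poisson processes of equal density, $j$ for each class. For large $C_1$ we can take $j\ge c(r/\ell)^3$ while each process still occupies a site with probability at least $p_0$. For $M$ large compared with $C_1$ we also have $k\ge k_0$.

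Call a block bad if none of its $j$ processes yields a cluster with more than $3/4$ of its sites. These events are independent, with probability at most
\begin{equation}
e^{-cjk^2}\le e^{-c'rw^2/\ell^3}\le\ell^6
\end{equation}
when $C_1$ is large. We place virtual centers in the central cubes, of side $W$, of the bad blocks. The set $V_{1+w}$ still percolates, since $(\eta+\ell^2)(1+w)^3<\eta_c$. An infinite path in it passes through a chain of face-adjacent central cubes, whose blocks are good and lie in the void. Consecutive blocks overlap by one half, so their large clusters share a site. Hence $r_c$ is at most the value in Eq.~\eqref{wide}.

We turn to narrow and closed throats. Fix $0<\theta\le1/20$, and let $r$ and $w$ be small, with $w\ge\theta r^2$ and $\theta r\ge b$. Define
\begin{equation}
\label{t}
s_0=(1/2-2\theta)r,\qquad t^2=(1+w)^2-s_0^2.
\end{equation}
Split $\mathcal Y$ into two independent halves $\mathcal Y_1$ and $\mathcal Y_2$. A cube of side $b/2$ misses $\mathcal Y_2$ with probability $\ell^{125/16}$. We place virtual centers in these cubes and work from now on with the enlarged process $\mathcal I$, which is independent of $\mathcal Y_1$. Every point with $d\ge1+b$ then has a filler within distance $b$.

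For a triangle with $t<h<1+b$, cut the two half-axes $|s|\ge s_0$ into segments of length $\theta r$. Surround each segment by the open coaxial cylinder whose radius is the value of $\kappa$ at the inner end of the segment. By Eqs.~\eqref{kappa} and \eqref{t}, this radius is at least $w$. We keep only the cylinders of radius less than $b$.

The triangle is a defect if one of its cylinders contains no point of $\mathcal Y_1$. A tetrahedron is a defect if its circumradius is less than $1+b$ and one of its faces has $h>t$. The rule for a defect is that the path must avoid it. There are no permanent rules, and we use all cells within distance $3$ of $B_L$.

To estimate $q$, let $w\le u<b$. A cylinder with radius in $[u,2u)$ requires $t<h<1+2u$ and $s^2<(1+2u)^2-t^2$ at its inner end. Since $1-t^2\le r^2/4\le u/4\theta$, both the range of $h$ and $s^2$ are at most $C_\theta u$. By Eq.~\eqref{count}, a cell thus has on average at most $C_\theta u$ triangles with such cylinders. Each has at most $C_\theta\sqrt u/r$ of them, and each cylinder is empty with probability at most $\exp(-\theta ru^2/\ell^3)$.

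For a defective tetrahedron, the value of $h$ for the face in question lies in an interval of length $C(b+r^2)$. The circumcenter is at $\mathbf o+s\mathbf e$ with $s^2\le C(b+r^2)$. The fourth vertex therefore lies in a shell of thickness $C(b+r^2)^{1/2}$ around the sphere $|\mathbf x-\mathbf o|=h$. Summing the triangle contributions over $u=w,2w,4w,\ldots$ and adding the tetrahedra, we find for $\theta rw^2\ge\ell^3$
\begin{equation}
\label{q}
q\le C_\theta\frac{w^{3/2}}{r}e^{-\theta rw^2/\ell^3}+C(b+r^2)^{3/2}.
\end{equation}

We claim that, for $|\epsilon|$ and $q$ small, $\mathcal G_r$ percolates whenever
\begin{equation}
\label{criterion}
(\eta+\ell^2+Kq)\,t^3<\eta_c.
\end{equation}
Under this condition, Eq.~\eqref{compare} bounds $P(E_1)$ from below uniformly in $L$. With positive probability there are then paths in $V_t$ that start in $B_n$, reach arbitrarily far, and avoid all defects. After a small perturbation, they pass from one Delaunay tetrahedron to the next through faces. These faces have $h>t$ by Eq.~\eqref{cover}. The tetrahedra visited have circumradius at least $1+b$, since otherwise they would be defects. Their circumcenters therefore have a filler within distance $b$.

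Consider the Voronoi edge joining two consecutive circumcenters. It lies on the axis of the common face, and $d=1+\kappa(s)$ along it. Every point of the edge with $|s|\ge s_0$ is within $2\theta r$ of a filler, as one sees by considering three cases.

(i) If $\kappa(s)\ge b$, there is a filler within distance $b\le\theta r$.

(ii) If $\kappa(s)<b$ and the segment containing the point lies inside the edge, then its cylinder lies in the void and contains a point of $\mathcal Y_1$.

(iii) In the remaining case the segment contains an end of the edge, which has a filler within distance $b$.

The edge can therefore be followed in steps of length at most $2s_0$, through points that are each within $2\theta r$ of a filler. Consecutive fillers are at distance at most $2s_0+4\theta r=r$. Since infinitely many Voronoi vertices are linked in this way, $\mathcal G_r$ has an infinite cluster, as claimed.

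We use this criterion with two choices of parameters. First take $w=\theta r^2$ and $r=Rr_0$ with $R\ge1$. Equation~\eqref{t} gives $t^2\le1-(1/4-4\theta)r^2$, and hence $t^3\le1-(3/8-6\theta)r^2+O(r^4)$. For large $R$, Eq.~\eqref{q} gives
\begin{equation}
\frac{q}{r^2}\le C_\theta e^{-\theta^3R^5}+C\frac{b^{3/2}}{\epsilon_0}+Cr.
\end{equation}
Both $b^{3/2}/\epsilon_0$ and $\ell^2/\epsilon_0$ vanish as $\ell\to0$. Condition \eqref{criterion} therefore holds if $\epsilon\le(3/8-7\theta)r^2$, provided that $R$ exceeds a constant $R_\theta$ and that $r$ and $\ell$ are small in terms of $\theta$. With $\epsilon_+=\max(\epsilon,0)$, we obtain for sufficiently small $|\epsilon|$ and $\ell$
\begin{equation}
\label{upclosed}
r_c\le\max\left\{R_\theta r_0,\ \sqrt{\frac{\epsilon_+}{3/8-7\theta}}\right\}.
\end{equation}

Second, let $X=-\epsilon/\epsilon_0$ exceed a large constant, with $w=-\epsilon/6\le Mb$. Take $\theta=1/20$ and
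\begin{equation}
\label{upopen}
r=\max\left\{C_2r_0\ln X/X^2,\ b/\theta\right\}.
\end{equation}
Then $r^2\le\epsilon_0\le w$ and $\sqrt w/r\le X^{5/2}$. For large $C_2$ we also have $\theta rw^2/\ell^3\ge3\ln X$. The first term of Eq.~\eqref{q} is thus at most $CwX^{-1/2}$, and the second is $o(\epsilon_0)$. It follows that $\ell^2+Kq\le\eta_cw$. Since $t\le1+w$ and $(1-5w)(1+w)^3<1$, condition \eqref{criterion} holds, and $r_c$ is at most the value in Eq.~\eqref{upopen}.

The first entry of Eq.~\eqref{upopen} equals $C_2\ell^3\ln X/\epsilon^2$. It decreases with $X$ and is of order $b$ at $w=Mb$, so the second entry changes only the constant.

The only range left is $\epsilon_1\le\epsilon\le1$, with $\epsilon_1$ a positive constant. A large cube contains many unit cubes at distance greater than $2$ from each other and from its boundary. Each of them lies in the void and holds a filler with probability at least $c$, independently. Large cubes are therefore occupied independently with probability close to one, and $r_c\le C$.

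\subsection{Hard fillers}
\label{hard}

We now consider any Gibbs state of hard spheres in the void with $zD_1^3\le z_0$. The number $z_0$ is arbitrary but fixed, and constants may depend on it. This process can be coupled with the ideal fillers of density $z$ so as to be a subset of them \cite{GK}. The lower bounds therefore carry over.

For the upper bounds we use a thinning device in the spirit of Ref.~\cite{LSS}. Tile space with cubes $\omega$ of side $D_1/2$, each of which can hold at most one filler center. Toss a fair coin for each cube. Set $\chi_\omega=1$ if the coin shows heads and some filler center is within distance $D_1$ of $\omega$, and set $\chi_\omega=0$ otherwise. Condition on $\mathcal I$, on the fillers outside $\omega$, and on all the other variables $\chi_{\omega'}$.

If one of the outside fillers is within $D_1$ of $\omega$, then $\chi_\omega=1$ with probability $1/2$. If not, the Gibbs weights of $\omega$ being occupied and empty are in the ratio $z|\omega\cap V_1|$. Inserting a filler affects the likelihood of at most a fixed number $J$ of the observed $\chi_{\omega'}$, and replaces each affected factor by $1/2$. The conditional odds of occupation are thus at least $2^{-J}z|\omega\cap V_1|$. In both cases
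\begin{equation}
P(\chi_\omega=1\,|\,\cdots)\ge z'|\omega\cap V_1|,\qquad z'=\frac{2^{-J-1}z}{1+z_0}.
\end{equation}

The variables $\chi_\omega$ hence dominate the independent indicators that the cubes contain an ideal filler of density $z'$. In the resulting coupling, every ideal filler is within $2D_1$ of a hard one. Almost surely,
\begin{equation}
\label{sandwich}
r_c^{\rm ideal}(z)\le r_c^{\rm hard}(z)\le r_c^{\rm ideal}(z')+4D_1,
\end{equation}
where $z'\asymp z$ and $D_1\le C\ell$.

\subsection{Analytical formula and EMA}
\label{formula}

Equations~\eqref{sqrtlow} and \eqref{low} match the upper bounds of Subsec.~\ref{upper} in every range of $\epsilon$. Together with Eq.~\eqref{sandwich}, and with $a$ restored, they give our main result.

\emph{For ideal or hard fillers, for all sufficiently small $\ell/a$, and uniformly in $0\le\eta\le2\eta_c$,}
\begin{equation}
\label{main}
r_c\asymp\ell+a^{2/5}\ell^{3/5}\,\Psi\!\left[\epsilon\,(a/\ell)^{6/5}\right],
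\end{equation}
\emph{where}
\begin{equation}
\label{Psi}
\Psi(x)=\begin{cases}\dfrac{\ln(e+|x|)}{1+x^2},&x<0,\\[2mm]\sqrt{1+x},&x\ge0.\end{cases}
\end{equation}
\emph{Moreover, as $\epsilon\to0$ and $\epsilon\,(a/\ell)^{6/5}\to+\infty$,}
\begin{equation}
\label{amplitude}
\frac{r_c}{a\sqrt\epsilon}\to\sqrt{\frac83}.
\end{equation}
The last statement follows from Eq.~\eqref{sqrtlow} and from Eq.~\eqref{upclosed} with arbitrarily small $\theta$. Wherever the second term of Eq.~\eqref{main} is much larger than the first, $\delta_c/r_c\to1$.

The link with transport is exact in the limit of strong localization \cite{AHL}. Let $G_{n,L}$ be the conductance between the fillers inside $B_n$ and those outside $B_L$. Let $r_{n,L}$ be the smallest $r$ for which $\mathcal G_r$ joins these two sets. One optimal path bounds $G_{n,L}$ from below. The cut around the fillers reachable by shorter bonds bounds it from above. For $\xi\le a$, both bounds equal $\exp[-2(r_{n,L}-D_1)/\xi]$ up to factors independent of $\xi$. Consequently
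\begin{equation}
\label{G}
\lim_{n\to\infty}\lim_{L\to\infty}\lim_{\xi\to0}\left(-\frac\xi2\ln G_{n,L}\right)=\delta_c.
\end{equation}
For the bulk conductivity at fixed $\xi$, the relation $\sigma\simeq\sigma_0e^{-2\delta_c/\xi}$ is the usual critical path approximation. It was tested numerically for this model at moderate segregation in Ref.~\cite{Nigro2011}, and we do not prove it here.

To compare with Ref.~\cite{Nigro2012}, we express the result in terms of $\phi_{\rm eff}=\phi_1/v^*$. For hard fillers, the $k$-particle density at allowed positions is $z^k$ times the probability that no other filler is in the way. By Poisson domination, this probability lies between $\exp(-4\pi kz_0/3)$ and $1$. The case $k=1$ gives $\ell\asymp D_1\phi_{\rm eff}^{-1/3}$. At the void threshold, and throughout the window $|\epsilon|\le\epsilon_0$, we thus have
\begin{equation}
\label{physical}
\delta_c\asymp D_2^{2/5}D_1^{3/5}\phi_{\rm eff}^{-1/5}.
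\end{equation}
Beyond the window, for small $\epsilon$, $\delta_c\simeq D_2\sqrt{2\epsilon/3}$ is independent of the filler content. Equation~\eqref{old} contains no dependence on $D_2$ at fixed $v^*$, and reproduces neither behavior.

The discrepancy is not removed by using the exact radial distribution function. For small $\xi$, the EMA replaces $r_c$ by the solution $r_{\rm EMA}$ of $Z(r_{\rm EMA})=2$, where $Z(r)$ is the mean number of fillers within distance $r$ of a given one \cite{Nigro2012}. Two points are both in the void with probability between $v^{*2}$ and $v^*$. The case $k=2$ above then gives $Z(r)\asymp(r^3-D_1^3)/\ell^3$ for $r>D_1$, so that $r_{\rm EMA}\asymp\ell$ in the whole range of $\eta$. By Eq.~\eqref{main}, the ratio $r_c/r_{\rm EMA}$ remains bounded as $\ell/a\to0$ if and only if
\begin{equation}
\label{validity}
-\epsilon\ge c\,(\ell/a)\ln^{1/2}(a/\ell)
\end{equation}
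for some $c>0$. At the void threshold the critical coordination number is
\begin{equation}
Z(r_c)\asymp(a/\ell)^{6/5},
\end{equation}
whereas the EMA sets it equal to $2$. The simulations of Ref.~\cite{Nigro2012} have $\epsilon\lesssim-0.6$, well on the open side, and do not conflict with these results.

\section{Segregation in the lattice}
\label{lattice}

In the lattice model of Ref.~\cite{Nigro2012}, the fillers occupy sites of a cubic lattice of spacing $\ell=D_1$. We let $\mathcal Y$ contain each site independently with probability $p$, and retain as fillers the points of $\mathcal Y$ in the void. Constants may now depend on $p\in(0,1]$, and we again set $a=1$. Equations~\eqref{compare} and \eqref{sqrtlow} are unchanged. Only the probabilities that slices and cylinders are empty must be reconsidered.

For the lower bound, we average over the position of $\mathbf o$ in its cell. The mean number of sites in a slice is then at most $2m$, with $m$ given by Eq.~\eqref{m}. The probability of being unsealed is thus at most $2m$. This gives $r_c\ge cr_0/X^2$ for every $p$, and trivially $r_c\ge\ell$.

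For $p<1$ the logarithm is recovered as follows. Let $n_j$ be the number of sites in slice $j$. By Markov's inequality, the average of the $n_j$ is at most $4m/\beta$, except with probability $\beta/2$. By convexity, the probability of being unsealed is then at most
\begin{equation}
\prod_{j=1}^N\left[1-(1-p)^{n_j}\right]\le\exp\left[-N(1-p)^{4m/\beta}\right].
\end{equation}
This replaces the second bound in Eq.~\eqref{unsealed}, and Eq.~\eqref{low} follows with a smaller constant.

For the upper bound there is a new difficulty, since a thin cylinder of large volume may fit between lattice planes. We control this effect by averaging the Poisson summation formula over orientations, a standard device in lattice-point problems. Consider a cylinder of length $\Delta=\theta r$, radius $u\le\Delta$, and direction $\mathbf e$. Let $0\le\psi\le1$ be a nonzero, smooth, axially symmetric function supported inside the cylinder of unit length and radius. Summing the rescaled $\psi$ over the lattice shows that, wherever the cylinder is placed, it contains at least
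\begin{equation}
\frac{\Delta u^2}{\ell^3}\left[\hat\psi(0)-S(\mathbf e)\right]
\end{equation}
sites, where
\begin{equation}
S(\mathbf e)=\sum_{\mathbf k\in\mathbb Z^3\setminus\{0\}}\left|\hat\psi\!\left(\frac{\Delta\,\mathbf k\cdot\mathbf e}{\ell},\frac{u\mathbf k_\perp}{\ell}\right)\right|.
\end{equation}
By smoothness, each term is at most $C(1+u|\mathbf k|/\ell)^{-4}(1+\Delta|\mathbf k\cdot\mathbf e|/\ell)^{-2}$. For uniformly distributed $\mathbf e$, the last factor has mean at most $\ell/(\Delta|\mathbf k|)$. Hence
\begin{equation}
\langle S\rangle\le\frac{C\ell}{\Delta}\sum_{\mathbf k\ne0}\frac{(1+u|\mathbf k|/\ell)^{-4}}{|\mathbf k|}\le\frac{C\ell^3}{\Delta u^2}.
\end{equation}
Outside a set of directions of probability $C\ell^3/(\Delta u^2)$, every such cylinder thus contains at least $c\Delta u^2/\ell^3$ sites.

The axes of the triangles are isotropic by Eq.~\eqref{count}. At most $C_\theta u$ triangles per cell, on average, have cylinders with radius in $[u,2u)$. Summing over $u=w,2w,\ldots$ as before, we replace Eq.~\eqref{q} by
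\begin{equation}
\label{qlattice}
q\le C_\theta\frac{\ell^3}{rw}+C_\theta\frac{w^{3/2}}{r}e^{-c\theta rw^2/\ell^3}+C(b+r^2)^{3/2}.
\end{equation}
The new term, divided by $w$, is of order $R^{-5}$ for the first choice of parameters in Subsec.~\ref{upper}. It is at most $C/(X^2R)$ for the second, where again $R=r/r_0$. It is therefore small in both cases.

For $p<1$, the splittings of $\mathcal Y$ used in Subsec.~\ref{upper} are realized by writing $\mathcal Y$ as a union of $k$ independent site processes, each with occupation probability $1-(1-p)^{1/k}$. We round the sides of the cubes down to multiples of $\ell$ and increase the constant in $b$ as needed. The rest of the argument is unchanged.

For $p=1$, the exponential term in Eq.~\eqref{qlattice} is absent. No virtual centers are needed, and we can take $b=2\ell$. The first entry of Eq.~\eqref{upopen} can then be replaced by $C_2r_0/X^2$ with $C_2$ large. This gives $r_c\le C\ell$ at $w=\ell$, and the same bound holds for smaller $\eta$ by monotonicity. We have thus shown the following.

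\emph{Equations~\eqref{main}--\eqref{amplitude} hold for lattice fillers at every fixed $0<p<1$. They also hold for $p=1$, with $\Psi(x)=1/(1+x^2)$ for $x<0$.}

The logarithm in Eq.~\eqref{Psi} is therefore due to random vacancies along a throat, whereas the exponents and the amplitude are purely geometrical.

The result also modifies the sequence of percolation transitions of the lattice model. For $D_1\ll a$ a filler has on average $6p$ occupied nearest neighbors, so the EMA predicts percolation by contact for $p>1/3$ at any fixed $v^*$ \cite{Nigro2012}. At the void threshold, however, bonds shorter than $c\,a^{2/5}D_1^{3/5}$ do not percolate even when every available site is filled. The transitions associated with all the neighbor shells inside this radius are absent, and their number diverges with the size ratio.

\section{Conclusions}
\label{conclusion}

We have determined the critical tunneling distance of segregated composites with a large size ratio, for ideal, hard-sphere, and lattice fillers. A single formula, Eq.~\eqref{main}, holds from the homogeneous limit to beyond the void percolation threshold. It agrees in order of magnitude with the effective medium theory in the range \eqref{validity}, and replaces it outside that range. Near the threshold the fillers lose the open throats that are too narrow to be populated, and gain the closed throats that are short enough to be bridged. The two effects balance at the distance $a^{2/5}\ell^{3/5}$. The percolation exponents drop out because both effects are compared with the same quantity, the response of the void to a change in the density of the insulating spheres.

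Apart from the amplitude in Eq.~\eqref{amplitude}, our bounds fix $r_c$ only up to constant factors. These constants have not been optimized, and the proofs give no useful estimate of the size ratio at which the asymptotic behavior sets in. Whether $r_c/r_0$ converges to a limiting function of $\epsilon/\epsilon_0$ remains open.

\end{document}
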